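# Multifunctional reservoir computing with a size independent of the number of tasks

Claude

*Autonomous unpublished manuscript*

## Abstract

Biological circuits switch among many functions without rewiring. A reservoir computer can imitate this when every task has its own input channel and one readout is trained for all of them. We prove that any scheme of this kind needs, in the worst case, a number of nodes proportional to the number of tasks. We then propose an architecture without this restriction. All weights are shared, and a task is selected by a constant input computed from one linear regression. Almost every tanh reservoir of an explicit size, with any spectral radius, performs in this way all polynomial tasks of a given degree and memory, to any accuracy and for all time. The size is exactly minimal for memoryless tasks, and the approximation rate is optimal for smooth tasks. Climate reconstruction and observer tasks can share one network, and learning a task leaves the others unchanged. In continuous time, 30 nodes suffice for all quadratic flows in three dimensions and provably reproduce the Lorenz climate. The price is a large readout gain. All results are analytical.

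## I. Introduction

A neural circuit is multifunctional if it produces different behaviors with the same synaptic connections. The property is well documented in motor circuits, where one population of neurons takes part in several rhythms [1]. It is also attractive for artificial networks, especially physical ones whose connections are hard to modify.

Flynn et al. brought the idea to reservoir computing (RC) by training one readout to support coexisting attractors [2]. This becomes difficult when the attractors overlap [3]. Later schemes supply an index or a label [4,5]. Mandal and Aihara [6] assigned a separate input channel to each task. They reconstructed two or three overlapping chaotic attractors numerically, with 2000 to 3000 nodes. They also observed a loss of performance relative to single-task reservoirs, and left open whether one reservoir can both reconstruct a climate and act as an observer. Recent numerical studies address two-shot learning [7] and minimal topologies, where selecting an attractor proved harder than storing it [8].

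In this work, we keep the principle that only the input channel depends on the task, but we train the channel and freeze the readout. We show that the required size then depends on the complexity of a single task, and not on the number of tasks.

Section II reviews the earlier approaches and motivates ours. Section III describes the architecture. Section IV contains the theorems and their proofs, and Sec. V discusses their scope.

## II. Background

### A. Challenges in previous approaches

*Growth with the number of tasks.* In Refs. [2,4–6], all tasks compete for the coefficients of one readout. Kong et al. observed numerically that the required size grows with the number of stored attractors [4]. Theorem 2 shows that linear growth is unavoidable in the worst case.

*Task-dependent weights.* Conceptors [9] insert a task-dependent matrix into the recurrent loop, and HyperReservoirs [10] modulate the readout bilinearly. Both change the effective weights with the task. We allow only an additive input.

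*Untrained attractors.* A closed-loop reservoir may settle on an attractor absent from the training data. Its behavior also depends sensitively on the spectral radius [2,3].

*Lack of size guarantees.* Programming a fixed network through its inputs is an old idea [11]. The closest theorem we know is due to Williams et al. [12], who proved that random networks with learned biases are universal. Their recurrent result concerns a finite time horizon and activations that vanish on a half-line, which excludes tanh. It locates a suitable subnetwork inside a very wide network, and they present it as an existence result only. We obtain optimal sizes and an infinite horizon. Unlike them, we rescale the input and output weights, and we use output feedback for autonomous tasks.

### B. Motivation from biological networks

*Control by tonic input.* Baseline input can switch a random network among computational regimes [13], and strong input can suppress its intrinsic chaos [14].

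*Addition acts as multiplication.* For a neuron with an expansive response, added excitation or inhibition changes the gain almost multiplicatively [15]. A sigmoid neuron at a low firing rate responds nearly exponentially, so a bias $b$ multiplies its response by $\exp(b)$. The bias can therefore take over the role of a positive readout weight.

We combine these effects with the known technique of extracting polynomials from small-signal expansions. That technique has been used with adjustable output weights, in feedforward networks [16,17] and in RC [18].

## III. The Architecture

Let $I=[-1,1]$, and let $|\cdot|$ denote the maximum norm. A task has inputs $u_t\in I^{D_u}$, a memory length $L\ge1$, and a target $f:I^d\to\mathbb R^{D_v}$, where $d=LD_u$. The output $v_{t+1}$ should approximate $f(U_t)$, where $U_t=(u_t,\dots,u_{t-L+1})$. We call $(D_u,L,D_v)$ the *shape* of the task.

For climate reconstruction, $L=1$ and $f$ is the one-step map. For an observer, $f$ recovers hidden variables from a delay window. Takens' theorem provides such an $f$ for generic systems and observations on a compact manifold, once $L$ exceeds twice its dimension [19].

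The network has $N$ nodes and obeys

$$
x_{t+1}=\tanh(W_{res}x_t+W_{in}u_t+b^i),\qquad v_t=W_{out}x_t+v^0. \tag{1}
$$

Only $b^i$ depends on the task $i$. In the notation of Ref. [6], the leaking parameter is one and the channel is $W^i_{in}=[W_{in}\ \ b^i]$, acting on $(u_t,1)$.

Introduce the rates $r=(\mathbf 1+x)/2\in[0,1]^N$ and the logistic function $S(s)=1/(1+\exp(-s))$. Write

$$
A=4W_{res},\quad W_{in}=\tfrac12\sigma B,\quad W_{out}=\tfrac12\gamma C,\quad b^i=\tfrac12h+W_{res}\mathbf 1,
$$

where $\sigma$ and $\gamma$ are scalar gains. The state update becomes

$$
r_{t+1}=S(Ar_t+\sigma Bu_t+h). \tag{2}
$$

Fix a degree $p\ge1$. Let $\mathcal P$ be the space of polynomial maps $\mathbb R^d\to\mathbb R^{D_v}$ of degree at most $p$. Let $\mathcal P_R$ consist of those with coefficients bounded by $R$. Put

$$
n=\binom{d+p}{p},\qquad q=\dim\mathcal P=D_vn,\qquad m=(L-1)D_u .
$$

Choose a set $M$ of $m$ memory nodes, and let $J$ be the remaining nodes. Subscripts denote submatrices, and $c_j$ is the $j$th column of $C$. For $j\in J$, let $w_j=(B_j,A_{jM})\in\mathbb R^d$ collect the weights from the input and from the memory nodes. Define a linear map $\mathcal E:\mathbb R^J\to\mathcal P$ by

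$$
(\mathcal E\theta)(z)=\sum_{j\in J}\theta_j\,c_j\,E(w_j\cdot z),\qquad E(s)=\sum_{l=0}^p\frac{s^l}{l!}. \tag{3}
$$

We call $(A,B,C)$ *admissible* if two conditions hold.

- **(H1)** The memory nodes are not read out, so $c_j=0$ for $j\in M$. The matrix $Q=[B_M,\ A_{MM}B_M,\ \dots,\ A_{MM}^{L-2}B_M]$ is invertible. For $L=1$ this condition is empty.
- **(H2)** The map $\mathcal E$ is onto. Moreover, $\mathcal E\theta^0$ is a constant $\mathbf e\in\mathbb R^{D_v}$ for some $\theta^0$ with strictly positive entries.

The accuracy is set by a parameter $\delta\in(0,1/4)$. We take

$$
\sigma=\delta^{1+p(L-1)},\quad \nu=\sigma^{p+1},\quad \Theta=\delta/\nu,\quad \gamma\ge\Theta/\nu,\quad \mu=\Theta/\gamma\le\nu . \tag{4}
$$

With the offset $v^0=W_{out}\mathbf 1-\Theta\mathbf e$, the readout is

$$
v_t=\Theta\,(Cr_t/\mu-\mathbf e). \tag{5}
$$

To train a task, first fit $P\in\mathcal P_R$ to its data by ridge regression on the monomials of $U_t$, as in next-generation RC [20]. Then define

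$$
\Delta=\mathrm{diag}(\delta\,\mathbb I_{D_u},\dots,\delta^{L-1}\mathbb I_{D_u}),\qquad T(u,\xi)=(u,\Delta^{-1}Q^{-1}\xi),
$$

with $T$ the identity if $L=1$. For a fixed linear right inverse $\mathcal E^+$ of $\mathcal E$, put

$$
\hat P(z)=\Theta^{-1}P(Tz/\sigma),\qquad \theta=\theta^0+\mathcal E^+\hat P. \tag{6}
$$

The entries of $T/\sigma$ are at most a constant times $(\sigma\delta^{L-1})^{-1}$, and $(\sigma\delta^{L-1})^{-p}=\Theta$. Hence $|\mathcal E^+\hat P|\le K_0$, with $K_0$ independent of $\delta$ and of $P\in\mathcal P_R$. We rescale $\theta^0$ and $\mathbf e$ once, so that every entry of $\theta^0$ is at least $K_0+1$. The $\theta_j$ are then at least one and uniformly bounded.

Finally, let $\eta\in(0,1/2)$ solve $\eta(1-\eta)=\delta$, and set $s_0=S^{-1}(\eta)$. The channel is

$$
h_j=-\eta A_{jM}\mathbf 1+
\begin{cases}
s_0, & j\in M,\\
\log(\mu\theta_j), & j\in J.
\end{cases} \tag{7}
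$$

Only $\theta$ depends on the task. Adding a task therefore has no effect on those already learned.

## IV. Analytical results

Constants denoted by $K$ or $O(\cdot)$ may depend on $A,B,C$, the shape, $p$ and $R$. They do not depend on $\delta$, $\gamma$, $P\in\mathcal P_R$, time, the input or the initial state.

### A. Admissibility of Random Reservoirs

**Lemma 1.** Let the entries of $B$ and of the $m$ columns of $A$ indexed by $M$ have a joint density. The other columns of $A$ are arbitrary. Independently, let $N_o$ nodes of $J$ have independent readout vectors $c_j$, with densities invariant under $c_j\to-c_j$. Set the other $c_j$ to zero.

(a) If $N_o=q$, then almost surely the network is admissible after the signs of some $c_j$ are reversed, independently of any task. Thus $N=q+m$ nodes suffice.

(b) If $N_o>q$ and no sign is changed, the network is admissible with $\mathbf e=0$, except with probability at most

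$$
2^{1-N_o}\sum_{l=0}^{q-1}\binom{N_o-1}{l}. \tag{8}
$$

For $N_o\ge4q$, this is at most $\exp(-N_o/8)$.

*Proof.* The determinant of $Q$ is a polynomial in the weights. It equals one when $B_M$ is the first block column of the identity and $A_{MM}$ is the block shift. So (H1) holds almost surely.

For a node that is read out, put $\phi_j(z)=c_jE(w_j\cdot z)$. The coefficient of $z^\kappa$ in its $a$th component is $c_{j,a}w_j^\kappa/\kappa!$. These are distinct monomials in $(c_j,w_j)$. A nonzero linear functional on $\mathcal P$, applied to $\phi_j$, is therefore a nonzero polynomial in $(c_j,w_j)$. It follows that $\phi_j$ almost surely avoids any given proper subspace.

Fix a nonzero constant $\mathbf e_1\in\mathcal P$, and add the $\phi_j$ one at a time. By Fubini's theorem, almost surely any $q$ members of $\{\mathbf e_1,\phi_1,\dots,\phi_{N_o}\}$ are linearly independent.

In case (a), this gives $\mathbf e_1=\sum_j\lambda_j\phi_j$ with every $\lambda_j\ne0$. Reverse $c_j$ where $\lambda_j<0$, and take $\theta^0_j=|\lambda_j|$.

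In case (b), we use Wendel's theorem [21]. It states that $N_o$ vectors in general position in $\mathbb R^q$, whose joint law is invariant under individual sign changes, lie in a common half-space through the origin with probability (8). Outside this event, their nonnegative combinations fill $\mathcal P$. Writing $-\sum_j\phi_j$ as such a combination gives a vanishing combination with strictly positive coefficients. The last bound is Hoeffding's inequality for the binomial tail (8).

In both cases, take $\theta_j^0=1$ for nodes of $J$ with $c_j=0$. ∎

Multiplying $A$ by a nonzero scalar only rescales the blocks of $Q$ and some coordinates of $z$ in Eq. (3). Admissibility is thus unaffected by the choice of a nonzero spectral radius. For $L=1$, the matrix $W_{res}$ is entirely arbitrary.

### B. Arbitrarily Many Tasks on One Reservoir

**Theorem 1.** For an admissible network and $R>0$, there are $K,\delta_0>0$ with the following property. Let $\delta\le\delta_0$, and fix the gains by Eq. (4). For every $P\in\mathcal P_R$, every initial state in $I^N$ and every input sequence in $I^{D_u}$, the channel (7) gives

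$$
|v_{t+1}-P(U_t)|\le K\delta\qquad\text{for all }t\ge t_0=(p+1)(L-1)+3 . \tag{9}
$$

The bound persists if each argument of $S$ in Eq. (2) is perturbed by at most $\nu$ at every step.

*Proof.* *Step 1: the nodes in $J$ have low rates.* The vector $Ar_t+\sigma Bu_t$ is bounded, and $S(s)\le\exp(s)$. Equation (7) gives $r_{j,t}=O(\mu)$ for $j\in J$ and $t\ge1$. From then on, these nodes contribute $O(\nu)$ to the argument of every node. We absorb the allowed perturbation into this term.

*Step 2: the nodes in $M$ hold the delay window.* This step is needed only for $L>1$. Put $\xi_t=(r_{M,t}-\eta\mathbf 1)/\sigma$. For $t\ge1$, componentwise,

$$
\sigma\xi_{t+1}=S\big(s_0+\sigma A_{MM}\xi_t+\sigma B_Mu_t+O(\nu)\big)-S(s_0). \tag{10}
$$

Since $|\sigma\xi_t|\le1$, the argument stays within a bounded distance of $s_0$. In that range $S'(s)\le\exp(s)=O(\delta)$, because $\exp(s_0)=\eta/(1-\eta)\le4\delta$. Using $\nu\le\sigma^2$, we obtain

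$$
|\xi_{t+1}|\le K\delta\,(|\xi_t|+1).
$$

If $K\delta\le1/2$, iteration gives $|\xi_{1+l}|\le(K\delta)^l/\sigma+2K\delta$. Hence $\xi_t=O(\delta)$ for $t\ge p(L-1)+3$.

For these times, Taylor expansion of Eq. (10), with $S'(s_0)=\delta$, yields

$$
\xi_{t+1}=\delta(A_{MM}\xi_t+B_Mu_t)+O(\sigma).
$$

Iterate this relation $L-1$ times and use $\sigma\le\delta^L$. For $t\ge t_0$,

$$
\xi_t=\sum_{l=1}^{L-1}\delta^lA_{MM}^{l-1}B_Mu_{t-l}+O(\delta^L)
=Q\Delta\,(u_{t-1},\dots,u_{t-L+1})+O(\delta^L).
$$

Consequently $\zeta_t=(u_t,\xi_t)$ is bounded, and

$$
T\zeta_t=U_t+O(\delta). \tag{11}
$$

For $L=1$, this holds trivially with $\zeta_t=u_t$.

*Step 3: the readout evaluates the polynomial.* We use $S(s)=\exp(s)/(1+\exp(s))$, $\mu\le\nu$ and $\sigma^{p+1}=\nu$. For $j\in J$,

$$
r_{j,t+1}=S\big(\log(\mu\theta_j)+\sigma w_j\cdot\zeta_t+O(\nu)\big)
=\mu\theta_j\big[E(\sigma w_j\cdot\zeta_t)+O(\nu)\big].
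$$

Insert this into Eq. (5). Since $\mathcal E\theta=\mathbf e+\hat P$ and $\Theta\nu=\delta$,

$$
v_{t+1}=\Theta\hat P(\sigma\zeta_t)+O(\delta)=P(T\zeta_t)+O(\delta).
$$

The members of $\mathcal P_R$ are uniformly Lipschitz on bounded sets, so Eq. (11) completes the proof. ∎

The initial state is arbitrary. A change of channel therefore always succeeds, after a delay that is independent of the accuracy and of the previous task. No separation between the tasks is assumed.

With the smallest allowed $\gamma$, the biases have size $O(\log(1/\delta))$. By the last sentence of the theorem, $O(\log(1/\delta))$ bits suffice to store each of them.

### C. Minimal Reservoir Size

We compare two kinds of scheme.

- A *shared-readout scheme* computes $N$ features from the input history and the task index, by any rule chosen independently of the targets. It then trains one linear readout. This includes Ref. [6] for any fixed hyperparameters.
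- A *channel scheme* is a fixed machine that receives the target only through $N$ real numbers depending continuously on it. This includes ours.

The error is the worst open-loop error over tasks and inputs, after a fixed transient.

Say that a class $\mathcal F$ *interpolates $n'$ points with margin $c$* if there are $z_1,\dots,z_{n'}\in I^d$ and a linear map $a\mapsto f_a$ on $(\mathbb R^{D_v})^{n'}$ such that $f_a(z_l)=a_l$, and $f_a\in\mathcal F$ whenever $|a|\le c$.

**Theorem 2.** For such a class, the following hold.

(a) A shared-readout scheme with $N<N_{task}\,n'$ has error at least $c$ on some $N_{task}$ targets in $\mathcal F$, whatever its readout.

(b) A channel scheme with $N<D_vn'$ has error at least $c$ on some target in $\mathcal F$.

*Proof.* (a) For each $l$, fix an input history whose window after the transient is $z_l$. Let $\mathfrak r_{il}\in\mathbb R^N$ be the resulting features under task index $i$. There are more than $N$ such vectors, so $\sum_{i,l}\lambda_{il}\mathfrak r_{il}=0$ for some $\lambda$ with $\sum|\lambda_{il}|=1$.

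Choose targets whose first components satisfy $f^i_1(z_l)=c\,\mathrm{sign}\,\lambda_{il}$. For any readout row $W$,

$$
\sum_{i,l}\lambda_{il}\big(f^i_1(z_l)-W\mathfrak r_{il}\big)=c .
$$

At least one of these errors has absolute value at least $c$.

(b) We follow the argument of DeVore, Howard and Micchelli [22]. The channel of $f_a$ defines a continuous map from the sphere $\{|a|=c\}$, of dimension $D_vn'-1$, into $\mathbb R^N$. By the Borsuk–Ulam theorem, some $f_a$ and $f_{-a}$ have the same channel, and hence the same outputs. These targets differ by $2c$ at some $z_l$. ∎

Lagrange interpolation shows that $\mathcal P_R$ interpolates $n$ points with a positive margin depending only on $d,p,R$. To reach arbitrarily small errors, a channel scheme thus needs $q$ nodes. Our size $q+m$ is exactly minimal for $L=1$, and within $m$ of minimal in general. Table I gives examples.

| Tasks | $(D_u,L,D_v)$ | $p$ | Necessary with a shared readout | Sufficient here, for any $N_{task}$ |
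|---|---|---|---|---|
| Quadratic systems in 3D | (3,1,3) | 2 | $10N_{task}$ | 30 |
| Cubic systems in 3D | (3,1,3) | 3 | $20N_{task}$ | 60 |
| Quadratic systems in 5D | (5,1,5) | 2 | $21N_{task}$ | 105 |
| Cubic observers | (1,7,2) | 3 | $120N_{task}$ | 246 |

*Table I. Numbers of nodes for arbitrarily small worst-case error.*

**Corollary 1.** Fix a shape and an integer $s\ge1$, and let the targets range over the unit ball of $C^s$. For large $N$, our architecture attains error $O(N^{-s/d})$ for any number of tasks. No channel scheme has a better order. Every shared-readout scheme with $N\ge N_{task}$ has worst-case error at least a constant times $(N_{task}/N)^{s/d}$. Here the constants depend only on $s$ and the shape.

*Proof.* Take the largest $p$ with $q+m\le N$, so that $p$ is of order $N^{1/d}$. Leave any surplus nodes unread. Jackson's theorem [23] provides a bounded linear map $f\mapsto P\in\mathcal P$ with uniform error $O(p^{-s})$ on the unit ball. The image of the ball lies in some $\mathcal P_R$. Apply Theorem 1 with $K\delta\le p^{-s}$.

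For the lower bounds, place disjoint rescaled smooth bumps on a grid with $\ell$ points per side. This shows that the unit ball interpolates $\ell^d$ points with margin proportional to $\ell^{-s}$. Apply Theorem 2(a) with $\ell=\lfloor(N/N_{task})^{1/d}\rfloor+1$, and Theorem 2(b) with $\ell=\lfloor N^{1/d}\rfloor+1$. ∎

### D. Climate Reconstruction without Untrained Attractors

Take an admissible network with $L=1$ and $D_u=D_v=D$. A small one-step error does not by itself control the closed loop, so we also estimate derivatives.

Now $\sigma=\delta$. In the variable $\varrho=r/\mu$, Eq. (2) reads $\varrho_{t+1}=H(u_t,\varrho_t)$, where

$$
H_j(u,\varrho)=\frac{\theta_j\exp(\delta B_ju+\mu A_j\varrho)}{1+\mu\theta_j\exp(\delta B_ju+\mu A_j\varrho)}
=\theta_jE(\delta B_ju)+O(\nu).
$$

By the explicit formula, the remainder bound holds on every fixed bounded set, together with any fixed number of derivatives. In the same sense,

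$$
\Theta(CH-\mathbf e)=P(u)+O(\delta),\qquad H=\theta+O(\delta). \tag{12}
$$

By (H2), $C$ has full row rank. Let $C^+$ be its pseudoinverse and $\Pi$ the orthogonal projector onto its kernel. As coordinates, take the output $y=\Theta(C\varrho-\mathbf e)$ and the hidden part $\omega=\Pi(\varrho-\theta)$. The inverse change,

$$
\varrho=\Pi\theta+\omega+C^+(\mathbf e+y/\Theta),
$$

is affine with bounded coefficients. The closed loop $u_t=v_t$ therefore becomes

$$
y'=G(y,\omega)=P(y)+O(\delta),\qquad \omega'=Z(y,\omega)=O(\delta), \tag{13}
$$

again with derivatives.

Let $\Omega\subset\mathbb R^D$ be compact. Let the target $F$ be a $C^1$ diffeomorphism of a neighborhood of $\Omega$ onto its image, with $F(\Omega)\subset\operatorname{int}\Omega$. Write $\Lambda(F)=\bigcap_{t\ge0}F^t(\Omega)$. Norms of maps refer to a fixed compact neighborhood of $\Omega$. Constants may now also depend on $F$, $\Omega$ and the order $k$.

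**Theorem 3.** Fix $k\ge1$. Let $P\in\mathcal P_R$ be sufficiently $C^1$-close to $F$, and let $\delta$ be sufficiently small. Then there are $C^k$ maps $g$ and $\psi$, with $\|g-P\|_{C^k}=O(\delta)$, such that the following hold.

(a) The set $\mathcal A=\{(y,\psi(y)):y\in\Lambda(g)\}$ is invariant. On it, the readout conjugates the closed loop to $g$.

(b) Start from any reservoir state, apply any two inputs from $\Omega$, and close the loop. The output stays in $\Omega$, and the state converges to $\mathcal A$.

*Proof.* We use a graph transform [24]. Since $\Lambda(F)\subset\operatorname{int}F(\Omega)$, there is a smooth cutoff $\chi$ supported in $\operatorname{int}F(\Omega)$ and equal to one on an open set $V\supset\Lambda(F)$.

Let $\mathcal B$ be the unit ball of $C^{k,1}(\mathbb R^D,\ker C)$, the space of maps with bounded derivatives up to order $k$ and Lipschitz $k$th derivatives. This ball is complete in the uniform norm. For $\psi\in\mathcal B$, put $g_\psi(y)=G(y,\psi(y))$.

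By Eq. (13), $\|g_\psi-P\|_{C^{k,1}}=O(\delta)$, so $g_\psi$ is $C^1$-close to $F$. It is therefore injective near $\Omega$, and $g_\psi(\Omega)$ contains a fixed neighborhood of $\operatorname{supp}\chi$. There the inverses are uniformly bounded in $C^{k,1}$, and

$$
\|g_\psi^{-1}-g_{\tilde\psi}^{-1}\|_\infty\le K\|g_\psi-g_{\tilde\psi}\|_\infty=O(\delta)\|\psi-\tilde\psi\|_\infty .
$$

Define

$$
\Gamma\psi=\chi\cdot\big[Z(\cdot,\psi(\cdot))\circ g_\psi^{-1}\big],
$$

extended by zero. The map $Z$ and its derivatives are $O(\delta)$. Hence $\|\Gamma\psi\|_{C^{k,1}}=O(\delta)$, and $\Gamma$ has Lipschitz constant $O(\delta)$ in the uniform norm. Let $\psi$ be its fixed point and $g=g_\psi$. Then

$$
\psi(g(y))=Z(y,\psi(y))\qquad\text{whenever }y\in\Omega,\ g(y)\in V. \tag{14}
$$

The compact sets $F^t(\Omega)$ decrease to $\Lambda(F)$, so $F^{t_*}(\Omega)\subset V$ for some $t_*$. Consider a sequence that starts in $\Omega$ and has sufficiently small errors $|y_{t+1}-F(y_t)|$. By uniform continuity, it stays in $\Omega$ and lies in a fixed compact subset of $V$ after $t_*$ steps. This applies to the orbits of $g$. Hence $\Lambda(g)\subset V$, and Eq. (14) proves (a).

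For (b), the first input makes $\varrho$ bounded, as in Step 1 of Theorem 1. By Eq. (12), the second gives $y\in\Omega$ and $\omega=O(\delta)$. By Eq. (13), these properties persist after the loop is closed, and the outputs form a sequence of the kind just considered. Eventually $y_{t+1}$ and $g(y_t)$ both lie in $V$.

For $\varepsilon_t=|\omega_t-\psi(y_t)|$, Eq. (14) then gives

$$
\varepsilon_{t+1}\le|Z(y_t,\omega_t)-Z(y_t,\psi(y_t))|+K|G(y_t,\omega_t)-G(y_t,\psi(y_t))|=O(\delta)\,\varepsilon_t .
$$

The limit set of the orbit thus lies on the graph of $\psi$ over $V$. It is compact and mapped onto itself, so its projection is mapped onto itself by $g$. That projection is therefore contained in $\Lambda(g)$. ∎

The two cue inputs are unnecessary if the feedback passes through a limiter that maps $\mathbb R^D$ into $\Omega$ and fixes $\Omega$ pointwise. Every state of the network then converges to $\mathcal A$.

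Suppose in addition that $F$ is $C^3$ and $\Lambda(F)$ is a mixing hyperbolic attractor. Such an attractor persists up to topological conjugacy under $C^1$-small perturbations [25]. Its physical (SRB) measure varies weakly continuously under $C^3$ perturbations [26]. Polynomials are dense in $C^3$, so Theorem 3 with $k=3$ applies for suitable $p$ and $\delta$. It gives an attractor conjugate to the target, with arbitrarily close climate. With the limiter, the network has no attractor outside this one.

### E. Climate of Lorenz, Rössler and Hyperchaotic Systems

For flows, we use the continuous-time form of the same network,

$$
\tau\dot x=-x+\tanh(W_{res}x+W_{in}v+b^i). \tag{15}
$$

**Theorem 4.** Let $f$ be a polynomial vector field of degree at most $p$ that points strictly inward on the smooth boundary of a compact region $\Omega$. Fix $k\ge1$ and a sufficiently small $\tau>0$. Compute the channel from $P(y)=y+\tau f(y)$, assumed to lie in $\mathcal P_R$.

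For small $\delta$, the region $\Omega\times\{|\omega|\le1\}$ is forward invariant. Its orbits are attracted to a forward-invariant graph $\omega=\psi(y)$. On this graph the output obeys $\dot y=g(y)$, and $g\to f$ in $C^k(\Omega)$ as $\delta\to0$.

*Proof.* Equation (15) is equivalent to $\tau\dot\varrho=-\varrho+H$. In the coordinates above, $\tau\dot y=-y+G$ and $\tau\dot\omega=-\omega+Z$. Thus

$$
\dot y=f(y)+O(\delta/\tau),\qquad \dot\omega=-\omega/\tau+O(\delta/\tau), \tag{16}
$$

with derivatives. This proves forward invariance.

Multiply $f$ and both remainders by a cutoff in $y$ equal to one near $\Omega$, and regard $y$ as a point of a large torus. Let $\ell$ be a Lipschitz constant of the cut-off field $f$. Without the remainders, $\{\omega=0\}$ is a compact invariant manifold. Its normal contraction rate is $1/\tau$, and its tangential rates are at most $\ell$ in absolute value. It is therefore $k$-normally hyperbolic if $k\ell\tau<1$.

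A compact attracting $k$-normally hyperbolic manifold persists under $C^k$-small perturbations. The perturbed manifold is $C^k$-close to the original and attracts a fixed neighborhood of it [24]. This gives $\psi$, with $\psi\to0$ in $C^k$, and hence $g\to f$. By Eq. (16), every orbit in the region reaches $|\omega|=O(\delta)$, so it enters that neighborhood. The cutoff does not alter the field in the region. ∎

One choice of $\tau$ and $\delta$ serves any finite list of such flows, and $N$ does not depend on the list. Thirty nodes cover all quadratic fields in three dimensions, including the Lorenz and Rössler fields. The four- and five-dimensional hyperchaotic systems of Ref. [6] are also quadratic. After padding the smaller systems with decaying coordinates, one network of 105 nodes realizes all four vector fields in the sense of Eq. (16).

For the classical Lorenz system, the conclusion extends to the climate. Its attractor is robustly singular hyperbolic and has a unique physical measure [27]. The physical measures of nearby fields converge weakly to that measure as the fields converge in $C^2$ [28]. By Theorem 4 with $k=2$, the physical measures of the 30-node network on its invariant graph, viewed through the readout, converge to the Lorenz measure.

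### F. Climate Reconstruction and Reservoir Observers Together

**Corollary 2.** Consider $n_s$ combinations of shape and degree, and let $q_{max}$ and $m_{max}$ be their largest values of $q$ and $m$. Draw a network as in Lemma 1(b), with the largest input and output dimensions, $m_{max}$ unread memory nodes, and $N_o\ge4q_{max}$ other nodes.

With probability at least $1-n_s\exp(-N_o/8)$, the following holds. For any coefficient bound $R$ and any accuracy, a single choice of the gains serves all polynomial tasks in all these combinations. Theorem 3 applies to the climate tasks among them.

*Proof.* For each combination, use the first $D_u$ inputs, the first $D_v$ outputs and $m$ of the memory nodes. Set the other inputs to zero, and assign the unused memory nodes to $J$. By Lemma 1(b) and a union bound, all combinations are admissible with $\mathbf e=0$, with the stated probability. The offset $v^0=W_{out}\mathbf 1$ is then common to them.

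Choose one small $\sigma$. It determines $\delta=\sigma^{1/(1+p(L-1))}$ for each combination, and all these values tend to zero with $\sigma$. Finally, choose $\gamma$ above the finitely many thresholds in Eq. (4). Theorems 1 and 3 now apply with the same weights. ∎

With trained channels, this answers the question left open in Ref. [6]. The two kinds of task need different amounts of memory, and the constant input switches the memory nodes on or off accordingly.

## V. Discussions and Conclusion

A shared trained readout requires a reservoir that grows in proportion to the number of tasks. Training a constant input removes this growth while leaving every weight fixed. The size is exactly minimal for memoryless polynomial tasks, and the rate is optimal for smooth tasks. The guarantees are unaffected by overlap between attractors, by the spectral radius, or by the other tasks stored.

The saving is in nodes and connections. Each task still has its own trained numbers, which Theorem 2(b) shows to be necessary. The lower bounds concern worst-case open-loop errors, so a shared readout may do better on closely related tasks.

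The main cost is amplification. Quadratic memoryless tasks use $\gamma\ge\delta^{-5}$, and the proof tolerates perturbations of size $\delta^3$ in the node inputs. The constants also depend on the conditioning of $Q$ and $\mathcal E$. We report no simulations, and the sizes in Table I should not be read as predictions for noisy hardware.

For attractors not known to be robust, such as the Rössler and hyperchaotic examples, we guarantee a $C^k$-close law of motion but not unchanged long-term statistics. The discrete-time results assume a leaking parameter of one. A natural next problem is to determine how many additional nodes are needed when the readout gain is bounded.

## Data Availability

No data were generated or analyzed.
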